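\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\begin{document}
\title{A short proof of the Li-Yau inequality for unbounded Laplacians on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Gong, Lin, Liu and Yau proved a family of Li-Yau inequalities on infinite weighted graphs that are complete, carry a non-degenerate measure and satisfy $CDE'(n,K)$. We give a short proof of their theorem. It combines a known pointwise computation with an elementary maximum principle for subsolutions of the heat equation whose positive part is summable. The completeness hypothesis is not needed.

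\section{Introduction}
In 1986, Li and Yau \cite{LY86} showed that on a closed $n$-dimensional manifold of non-negative Ricci curvature, every positive solution of $\partial_tu=\Delta u$ obeys
\[
\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\leq\frac{n}{2t},\qquad t>0.
\]
Bakry and Ledoux \cite{BL06} derived this estimate for diffusion operators from a curvature-dimension inequality. Both arguments depend on the chain rule, which graph Laplacians lack.

Bauer et al.\ \cite{BHLLMY15} overcame this obstacle by working with $\sqrt u$. They introduced the exponential curvature-dimension conditions $CDE$ and $CDE'$, and in non-negative curvature they obtained
\begin{equation}\label{eq:ly}
\frac{\Gamma(\sqrt u)}{u}-\frac{\partial_t\sqrt u}{\sqrt u}\leq\frac{n}{2t},\qquad t>0,
\end{equation}
from the maximum principle. Versions with time-dependent coefficients were found by Qian \cite{Q17}, again from the maximum principle, and by Horn et al.\ \cite{HLLY19} with the semigroup method. See also Zhang \cite{Z26} for the $CD\psi$ condition. These works concern bounded Laplacians.

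For unbounded Laplacians, Hua and Lin \cite{HL17} developed the semigroup method on complete graphs with non-degenerate measure. Under the same two hypotheses, Gong, Lin, Liu and Yau \cite{GLLY19} used it to prove the Li-Yau inequality. Keller and M\"unch \cite{KM18} carried out the method under an ellipticity condition instead, and Lin and Liu \cite{LL25} proved Li-Yau inequalities under that condition.

Most of the work in \cite{GLLY19} goes into differentiating $s\mapsto P_s\Gamma(\sqrt{P_{t-s}f+\epsilon})$ and integrating by parts. This takes several $\ell^1$ bounds on suprema over time, a Caccioppoli inequality to place $\Gamma(\sqrt{P_tf+\epsilon})$ in the form domain, and a cut-off argument. Stochastic completeness is then invoked as well.

The present proof omits all of these steps. We return to Qian's subsolution of the heat equation and observe that its positive part is summable, because the heat semigroup increases neither the energy nor the $\ell^1$ norm. When the measure is non-degenerate, summability is enough for a maximum principle, however large the degrees are.

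\subsection{Setting}
The framework is that of \cite{GLLY19}. A weighted graph $G=(V,E,m,\omega)$ consists of a countable connected graph $(V,E)$, possibly with loops, a measure $m:V\to(0,\infty)$, and weights $\omega_{xy}=\omega_{yx}>0$ on the edges $x\sim y$, with
\[
\deg(x):=\sum_{y\sim x}\omega_{xy}<\infty,\qquad x\in V.
\]
We write $C_0(V)$ for the finitely supported functions and $\|\cdot\|_p$ for the norm of $\ell^p_m=\ell^p(V,m)$. Throughout, $m$ is \textit{non-degenerate}:
\begin{equation}\label{eq:nd}
\inf_{x\in V}m(x)>0.
\end{equation}
Thus $\ell^p_m$ embeds continuously in $\ell^q_m$ for $1\leq p\leq q\leq\infty$, and every set of finite measure is finite.

The Laplacian and the gradient form are
\begin{align*}
\Delta g(x)&=\frac1{m(x)}\sum_{y\sim x}\omega_{xy}(g(y)-g(x)),\\
\Gamma(g,h)(x)&=\frac1{2m(x)}\sum_{y\sim x}\omega_{xy}(g(y)-g(x))(h(y)-h(x)).
\end{align*}
These sums converge absolutely for bounded functions. With $\Gamma(g)=\Gamma(g,g)$, one has
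\begin{equation}\label{eq:square}
\Delta(g^2)=2g\Delta g+2\Gamma(g).
\end{equation}
The energy of $g$ is $Q(g)=\|\Gamma(g)\|_1$, and $D(Q)$ is the closure of $C_0(V)$ in the norm $(\|g\|_2^2+Q(g))^{1/2}$. The self-adjoint generator of this Dirichlet form is the restriction of $\Delta$ to
\[
D(\Delta)=\{g\in D(Q):\Delta g\in\ell^2_m\},
\]
and $P_t=e^{t\Delta}$ is the heat semigroup; see \cite{KL12}.

\begin{definition}[\cite{BHLLMY15}]
Let $n>0$ and $K\in\mathbb R$. The condition $CDE'(n,K)$ requires that, for positive functions $g$ and at all vertices,
\[
\widetilde{\Gamma_2}(g):=\frac12\Delta\Gamma(g)-\Gamma\left(g,\frac{\Delta(g^2)}{2g}\right)\geq\frac1n\,g^2(\Delta\log g)^2+K\Gamma(g).
\]
\end{definition}
We apply this condition only when $g$, $1/g$, $\Gamma(g)$ and $\Delta(g^2)$ are bounded, so every term is well defined.

\subsection{Main results}
The following is \cite[Theorem 1.1]{GLLY19} without its hypothesis of completeness, which asks for functions $\eta_k\in C_0(V)$ increasing to $1$ with $\Gamma(\eta_k)\leq1/k$.

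\begin{theorem}\label{th:main}
Let $G$ be an infinite weighted graph with non-degenerate measure that satisfies $CDE'(n,K)$. Let $p\in[1,\infty]$ and $0\leq f\in\ell^p_m$, $f\not\equiv0$. Then for all $b>\frac12$ and $t>0$,
\begin{equation}\label{eq:main}
\frac{\Gamma(\sqrt{P_tf})}{P_tf}\leq\frac12\left(1-\frac{2Kt}{2b+1}\right)\frac{\Delta P_tf}{P_tf}+\frac n2\left(\frac{b^2}{(2b-1)t}+\frac{K^2t}{2b+1}-K\right).
\end{equation}
\end{theorem}

The case $K=0$, $b=1$ is \eqref{eq:ly} for $u=P_tf$.

\begin{remark}
The time weight that leads to \eqref{eq:main}, both here and in \cite{GLLY19}, meets the required sign condition only when $Kt\leq b$. In that range our proof also covers finite graphs. For infinite graphs, which are the setting of \cite{GLLY19}, no restriction remains: Corollary \ref{cor:finite} shows that $K\leq0$ holds automatically.
\end{remark}

Section 2 contains the two summability bounds and the maximum principle. Section 3 proves the Li-Yau inequality for a general time weight and deduces Theorem \ref{th:main}.

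\section{Preliminaries}
We take only the following standard facts from the literature. They hold on every connected weighted graph and do not involve curvature. The first says that $P_t$ is symmetric, sub-Markovian and positivity improving, and the second comes from the spectral theorem; see \cite{KL12,KLW21}.

\begin{proposition}\label{pro:semi}
The heat semigroup has these properties.
\begin{enumerate}
\item For $t>0$ one has $P_tf(x)=\sum_yp_t(x,y)f(y)m(y)$, where $p_t(x,y)=p_t(y,x)>0$ and $\sum_yp_t(x,y)m(y)\leq1$. This formula defines $P_t$ as a contraction on each $\ell^p_m$, $p\in[1,\infty]$.
\item For $f\in D(\Delta)$, the map $t\mapsto P_tf$ is $C^1$ from $[0,\infty)$ to $\ell^2_m$, and
\[
\partial_tP_tf=\Delta P_tf=P_t\Delta f,\qquad Q(P_tf)\leq Q(f).
\]
As $t\to\infty$, $P_tf$ converges in $\ell^2_m$ to a function of zero energy.
\end{enumerate}
\end{proposition}

As in \cite{GLLY19}, we add a constant to $P_tf$ to keep it away from zero.

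\begin{lemma}\label{lem:u}
Let $0\leq f\in C_0(V)$, $\epsilon>0$ and $u=P_tf+\epsilon$. Then for all $t\geq0$,
\begin{equation}\label{eq:l1}
\|\Delta u\|_1\leq\|\Delta f\|_1<\infty,\qquad\|\Gamma(\sqrt u)\|_1\leq\frac{Q(f)}{4\epsilon}.
\end{equation}
The functions $u$, $\Delta u$ and $\Gamma(\sqrt u)$ are bounded on $[0,\infty)\times V$, are $C^1$ in $t$, and satisfy
\begin{equation}\label{eq:evol}
(\Delta-\partial_t)u=(\Delta-\partial_t)\Delta u=0,\qquad(\Delta-\partial_t)\Gamma(\sqrt u)=2\widetilde{\Gamma_2}(\sqrt u).
\end{equation}
\end{lemma}
\begin{proof}
We have $\|\Delta f\|_1\leq2\sum_x\deg(x)f(x)<\infty$. Hence $\Delta f\in\ell^2_m$ and $f\in D(\Delta)$. So $\partial_tu=\Delta u=P_t\Delta f$, which gives the first bound. Since $u\geq\epsilon$, we have $\Gamma(\sqrt u)\leq\Gamma(P_tf)/(4\epsilon)$, and the second bound follows from $Q(P_tf)\leq Q(f)$.

Next, $\epsilon\leq u\leq\|f\|_\infty+\epsilon$, while $\partial_tu=\Delta u$ and $\Gamma(\sqrt u)$ are bounded by \eqref{eq:l1} and \eqref{eq:nd}. As $\deg(x)<\infty$, the sums defining $\Delta u$ and $\Gamma(\sqrt u)$ at $x$ converge uniformly in $t$, together with their termwise derivatives. Therefore
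\[
\partial_t\Delta u=\Delta\Delta u,\qquad\partial_t\Gamma(\sqrt u)=2\Gamma\left(\sqrt u,\frac{\Delta u}{2\sqrt u}\right),
\]
and \eqref{eq:evol} follows from the definition of $\widetilde{\Gamma_2}$.
\end{proof}

The next lemma takes the place of integration by parts. Its proof joins two familiar devices, both found in the work of Keller and Lenz \cite{KL12}. One is integration in time, which turns a parabolic problem into an elliptic one. The other is the constancy of summable non-negative subharmonic functions under \eqref{eq:nd}; see also \cite[Theorem 4.1]{KLS26}. We write $H_+=\max(H,0)$.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $H:[0,T]\times V\to\mathbb R$ be bounded, with $H(\cdot,x)\in C[0,T]\cap C^1(0,T]$ for each $x$. Suppose that
\[
\partial_tH\leq\Delta H\ \text{ for }t>0,\qquad H(0,\cdot)\leq0,\qquad\sup_{t\in[0,T]}\|H_+(t,\cdot)\|_1<\infty.
\]
Then $H(T,\cdot)\leq0$.
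\end{lemma}
\begin{proof}
Fix $x$. The function $H_+(\cdot,x)$ is locally Lipschitz on $(0,T]$, so it is differentiable at almost every $t\in(0,T)$. Take such a $t$. If $H(t,x)>0$, then at $(t,x)$
\[
\partial_tH_+=\partial_tH\leq\Delta H\leq\Delta H_+.
\]
Otherwise $(t,x)$ is a minimum point of $H_+$, and there $\partial_tH_+=0\leq\Delta H_+$. Integrating over $[s,T]$ and letting $s\to0$, we get
\begin{equation}\label{eq:w}
0\leq H_+(T,x)\leq\Delta w(x),\qquad\text{where }w=\int_0^TH_+(t,\cdot)\,dt.
\end{equation}
The function $w$ is non-negative and lies in $\ell^1_m$. By \eqref{eq:nd}, the set $\{w\geq c\}$ is finite for each $c>0$, so $w$ attains its maximum. Since $\Delta w\geq0$, every neighbour of a maximum point is a maximum point. By connectedness $w$ is constant, and \eqref{eq:w} gives $H_+(T,\cdot)=0$.
\end{proof}

\section{Li-Yau inequality}
In this section $G$ is a finite or infinite weighted graph with non-degenerate measure that satisfies $CDE'(n,K)$. Call $W\in C[0,T]\cap C^1(0,T]$ \textit{admissible} if
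\[
W(0)=0,\qquad W\geq0,\qquad\gamma:=W'-KW\geq0,\qquad\gamma\in L^2(0,T).
\]
For such a weight, put
\[
A(t)=\int_0^tW\gamma\,ds,\qquad B(t)=\frac n2\int_0^t\gamma^2\,ds.
\]
After reversing time and normalizing $W(T)=1$, the next theorem is the general estimate of \cite[Section 3]{GLLY19}. Up to notation, the function $H$ in its proof and the completion of the square are Qian's \cite[Section 3.1]{Q17}.

\begin{theorem}\label{th:W}
If $W$ is admissible on $[0,T]$ and $f\geq0$ is bounded, then
\begin{equation}\label{eq:W}
W(T)^2\,\Gamma(\sqrt{P_Tf})\leq A(T)\,\Delta P_Tf+B(T)\,P_Tf.
\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $f\in C_0(V)$. Let $u=P_tf+\epsilon$ with $\epsilon>0$, and set
\[
H=W^2\Gamma(\sqrt u)-A\Delta u-Bu,\qquad Z=\Delta\log\sqrt u.
\]
The inequality $\log r\leq r-1$ gives $Z\leq\Delta\sqrt u/\sqrt u$. So by \eqref{eq:square},
\begin{equation}\label{eq:log}
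\Delta u-2\Gamma(\sqrt u)=2\sqrt u\,\Delta\sqrt u\geq2uZ.
\end{equation}
We use \eqref{eq:evol}, then $CDE'(n,K)$, and then \eqref{eq:log} together with $W\gamma\geq0$:
\begin{align*}
(\Delta-\partial_t)H
&=2W^2\widetilde{\Gamma_2}(\sqrt u)-2WW'\Gamma(\sqrt u)+W\gamma\,\Delta u+\frac n2\gamma^2u\\
&\geq\frac2nW^2uZ^2+W\gamma\left(\Delta u-2\Gamma(\sqrt u)\right)+\frac n2\gamma^2u\\
&\geq\frac{2u}n\left(WZ+\frac n2\gamma\right)^2\geq0.
\end{align*}
The function $H$ is bounded and vanishes at $t=0$. Since $Bu\geq0$,
\[
H_+\leq W^2\Gamma(\sqrt u)+A|\Delta u|,
\]
so $\|H_+(t,\cdot)\|_1$ is bounded on $[0,T]$ by \eqref{eq:l1}. Lemma \ref{lem:max} yields $H(T,\cdot)\leq0$. This is \eqref{eq:W} with $P_Tf+\epsilon$ in place of $P_Tf$.

Now let $f\geq0$ be any bounded function. Choose finite sets $V_k$ increasing to $V$, and apply the above to $f\mathbf 1_{V_k}$ with $\epsilon=1/k$. By Proposition \ref{pro:semi}(1), the functions $P_T(f\mathbf 1_{V_k})+1/k$ are uniformly bounded and converge pointwise to $P_Tf$. Since $\deg(x)<\infty$, dominated convergence gives \eqref{eq:W} at each vertex $x$.
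\end{proof}

An exponential weight rules out positive curvature on infinite graphs. Finiteness of the measure in positive curvature was proved in \cite{HLLY19} for bounded Laplacians, and in \cite[Section 6]{KM18} for complete elliptic graphs under the Bakry-\'Emery condition. We follow the same idea of examining $P_t$ as $t\to\infty$.

\begin{corollary}\label{cor:finite}
If $K>0$, then $V$ is finite.
\end{corollary}
\begin{proof}
The weight $W(t)=e^{Kt}-1$ has $\gamma=K$, so it is admissible on every $[0,T]$. Fix $x\in V$ and let $f=\mathbf 1_{\{x\}}$, which lies in $D(\Delta)$ by the proof of Lemma \ref{lem:u}. The left side of \eqref{eq:W} is non-negative, so
\[
\partial_t\log P_tf(x)\geq-\frac{B(t)}{A(t)}=-\frac{nK^2t}{2(e^{Kt}-1-Kt)},\qquad t>0.
\]
The right side is integrable over $[1,\infty)$. Hence the limit $g=\lim_{t\to\infty}P_tf\in\ell^2_m$ has $g(x)>0$. As $Q(g)=0$ and $G$ is connected, $g$ is a positive constant. Thus $m(V)<\infty$, and $V$ is finite by \eqref{eq:nd}.
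\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $G$ is infinite, $K\leq0$ by Corollary \ref{cor:finite}. Take $W(t)=t^b$. Then $\gamma(t)=t^{b-1}(b-Kt)$ is non-negative, and it is square integrable near $0$ because $b>\frac12$. So $W$ is admissible on every $[0,T]$, with
\[
A(t)=\frac{t^{2b}}2\left(1-\frac{2Kt}{2b+1}\right),\qquad
B(t)=\frac{nt^{2b}}2\left(\frac{b^2}{(2b-1)t}+\frac{K^2t}{2b+1}-K\right).
\]
Every $f\in\ell^p_m$ is bounded by \eqref{eq:nd}, so Theorem \ref{th:W} applies with $T=t$. Dividing \eqref{eq:W} by $t^{2b}P_tf>0$ gives \eqref{eq:main}.
\end{proof}

\end{document}
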